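\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\QB}{\mathrm{QB}}
\newcommand{\CQB}{\mathrm{CQB}}
\newcommand{\dCQB}{{}^{d}\mathrm{CQB}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}

\title[Bochner-Kodaira terms and quadratic bisectional curvature]
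{Bochner-Kodaira curvature terms of projective manifolds and quadratic bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we disprove the conjecture of Li, Wu and Zheng that a compact, simply
connected, irreducible K\"ahler manifold with nonnegative quadratic bisectional curvature
is rational homogeneous. On a hypersurface of $\CP^{n+1}$ with second fundamental form
$h$, the Bochner-Kodaira curvature term of a primitive $(p,q)$-form satisfies
$$\tfrac14\,\B^{p,q}(\phi)\geq q\left(n-p+1-(p+1)\|h\|_{\mathrm{op}}^2\right)|\phi|^2 .$$
It follows that Fermat hypersurfaces of any fixed degree and large dimension have
positive quadratic bisectional curvature. We also give a counterexample of dimension five,
and prove the conjecture in dimensions at most three. Finally, we show that neither of
Ni's cross quadratic bisectional curvatures characterizes homogeneous spaces.
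\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Let $(M,g)$ be a compact K\"ahler manifold of complex dimension $n$. A real $(1,1)$-form
on $M$ corresponds to a Hermitian endomorphism $A$ of $T^{1,0}M$, and the curvature term
in its Bochner formula is
\begin{equation}\label{QB}
\QB(A)=\sum_{i<j}R_{i\bar i j\bar j}\,(a_i-a_j)^2 ,
\end{equation}
where the $a_i$ are the eigenvalues of $A$ and the curvature is evaluated in a unitary
eigenframe \cite{BG65}. This quadratic form in $A$ is the \emph{quadratic (orthogonal)
bisectional curvature} of Wu, Yau and Zheng \cite{WYZ09}. One writes $\QB\geq0$ if it is
nonnegative, and $\QB>0$ if $\QB(A)>0$ whenever $A$ is not a multiple of the identity.

Manifolds with positive or nonnegative bisectional curvature were classified by Mori,
Siu-Yau and Mok \cite{Mor79,SY80,Mok88}, and those with nonnegative orthogonal bisectional
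curvature by Gu and Zhang \cite{GZ10}. In the compact, simply connected, irreducible case
only Hermitian symmetric spaces occur, up to biholomorphism. The condition $\QB\geq0$ is
weaker. Li, Wu and Zheng \cite{LWZ13} verified it on a non-symmetric K\"ahler $C$-space,
that is, a rational homogeneous manifold $G/P$. They proposed the following extension of
Mok's theorem, as a differential geometric form of the generalized Hartshorne conjecture.

\begin{conjecture}[\cite{LWZ13}]\label{conj}
A compact, simply connected, irreducible K\"ahler manifold with $\QB\geq0$ is
biholomorphic to a K\"ahler $C$-space.
\end{conjecture}

Chau and Tam \cite{CT12} proved that such a manifold is Fano with $b_2=1$. In \cite{CT13}
they determined which K\"ahler $C$-spaces with $b_2=1$ satisfy $\QB\geq0$ for the
K\"ahler-Einstein metric: many do, but not all. Ni, Wang and Zheng \cite{NWZ21} studied the
weaker condition of positive orthogonal Ricci curvature, and their classification shows
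that a threefold with $\QB>0$ is $\CP^3$ or a quadric. For a recent use of $\QB\geq0$ on
complete manifolds, see \cite{LN26}. To our knowledge, every compact irreducible example
found so far is biholomorphic to a homogeneous space.

In this paper we show that Conjecture \ref{conj} is false. Our starting point is the
Bochner-Kodaira formula of Wang and Yang \cite{WY25}:
\begin{equation}\label{WY}
(\Delta_{\bar\partial}\phi,\phi)=\|\nabla^{0,1}\phi\|^2+\frac14\int_M\B^{p,q}(\phi),
\qquad
\B^{p,q}(\phi)=\left\la(\cR\otimes\mathrm{Id})\T_\phi,\T_\phi\right\ra .
\end{equation}
Here $\phi$ is a $(p,q)$-form, $\cR$ is the symmetrized (Calabi) curvature operator on
$\mathrm{Sym}^2T^{1,0}M$ \cite{CV60}, and $\T_\phi$ is a contraction operator recalled in
Section \ref{sec2}. On real $(1,1)$-forms, $\frac14\B^{1,1}$ is $\QB$. Wang and Yang
diagonalize a symmetric tensor $v$ by the Takagi decomposition and bound $|\T_\phi(v)|$ by
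the Hilbert-Schmidt norm of $v$. They deduce in particular that $\QB\geq0$ when $\cR$ is
$\frac n2$-positive. Related arguments appear in \cite{PW21,BNPSW25,DFL26,ELNPSW26}.

We keep the quadratic expression in \eqref{WY} and the Takagi decomposition, but measure
$v$ by its \emph{operator norm}. A very negative eigenvalue of $\cR$ is then harmless if
its eigentensor is spread over many directions. This is exactly what happens on
well-conditioned hypersurfaces of high dimension.

\subsection{Bochner-Kodaira curvature terms of projective manifolds}
Submanifolds of projective space carry the metric induced by
$\sqrt{-1}\partial\bar\partial\log|z|^2$. The components of the second fundamental form in
a unitary normal frame are complex symmetric bilinear forms $h^\mu$ on $T^{1,0}M$. For
such a form we put $\|h\|_{\mathrm{op}}=\max_{|x|=1}|h(x,x)|$.

\begin{thm}\label{main1}
Let $M^n\subset\CP^N$ be a complex submanifold and $\phi$ a $(p,q)$-form. Then
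\begin{equation}\label{identity}
\frac14\B^{p,q}(\phi)=q(n-p+1)|\phi|^2-|\Lambda\phi|^2-\frac14\sum_\mu|\T_\phi(h^\mu)|^2 .
\end{equation}
If $M$ is a hypersurface and $\phi$ is primitive, then
\begin{equation}\label{estimate}
\frac14\B^{p,q}(\phi)\geq q\left(n-p+1-(p+1)\|h\|_{\mathrm{op}}^2\right)|\phi|^2 .
\end{equation}
In particular, a hypersurface with $\|h\|_{\mathrm{op}}^2<n/2$ has $\QB>0$.
\end{thm}

The use of the Gauss equation to estimate Bochner terms has a precedent in Savo's work on
real immersions \cite{Sav14}. The choice of norm in \eqref{estimate} is essential. For a
hypersurface, $\frac n2$-positivity of $\cR$ means $|h|^2<n$, while the mean value of
$|h|^2$ is $n(d-1)$ in degree $d$. So the eigenvalue criterion of \cite{WY25} does not
apply to any hypersurface of degree $d\geq2$.

\subsection{Non-homogeneous manifolds with positive quadratic bisectional curvature}
Let
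$$F^n_d=\{z_0^d+\cdots+z_{n+1}^d=0\}\subset\CP^{n+1}$$
be the Fermat hypersurface. For $n,d\geq3$ it is simply connected with $b_2=1$, hence
irreducible, and its automorphism group is finite \cite{MM64}. Our main result is the
following.

\begin{thm}\label{main2}
The Fermat cubic $F^n_3$ has $\QB>0$ for every $n\geq25$. More generally, let $d\geq3$ and
$p_0\geq1$, and suppose that
\begin{equation}\label{range}
(p_0+1)(d-1)^2(n+2)^{\frac{d-2}{d-1}}<n-p_0+1 .
\end{equation}
Then $F^n_d$ has $\QB>0$, and $\B^{p,q}$ is positive definite on primitive forms for all
$p\leq p_0$ and $q\geq1$. In particular, Conjecture \ref{conj} fails in every dimension
$n\geq25$, even under the hypothesis $\QB>0$.
\end{thm}

For fixed $d$ and $p_0$, condition \eqref{range} holds when $n$ is large. Thus the
conjecture cannot be repaired by imposing positivity of the Bochner-Kodaira terms in any
fixed range of degrees. Since $\QB>0$ is an open condition, it also holds on all
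hypersurfaces near $F^n_d$, so the counterexamples have moduli. The next result shows that
they can contain totally geodesic Calabi-Yau manifolds and manifolds of general type.

\begin{thm}\label{main3}
Every smooth hypersurface of degree $d\geq3$ in a projective space is a totally geodesic
linear section of a smooth hypersurface of degree $d$ with $\QB>0$.
\end{thm}

The proof adds many variables to the defining equation. Hern\'andez used this device to
obtain positive Ricci curvature on Brieskorn manifolds \cite{Her75}.

\subsection{Low dimensions}
The identity \eqref{identity} also gives a much smaller counterexample. Let $e_1,\dots,e_5$
be a unitary basis of $\C^5$, let $\sigma=e^1\wedge e^2+e^3\wedge e^4$, and set
$$X=\{W\in\Gr(2,5):\sigma|_W=0\}\subset\CP^9,\qquad Z=\{W\in \Gr(2,5): e_5\in W\}\cong\CP^3 .$$
Thus $X$ is a hyperplane section of the Pl\"ucker embedding, known as an odd symplectic
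Grassmannian \cite{Mih07}, and $Z\subset X$.

\begin{thm}\label{main4}
The manifold $X$ has dimension five, is simply connected with $b_2=1$, and is not
homogeneous. Its induced metric has $\QB\geq0$ everywhere and $\QB>0$ on $X\setminus Z$.
No K\"ahler metric on $X$ has $\QB>0$ everywhere.
\end{thm}

The dimension five cannot be lowered by more than one.

\begin{thm}\label{main5}
Let $M$ be a compact, simply connected, irreducible K\"ahler manifold of dimension
$n\geq2$ with $\QB\geq0$. Then $-K_M\cdot C\geq3$ for every rational curve $C\subset M$.
Consequently, Conjecture \ref{conj} holds in dimensions at most three.
\end{thm}

Under strict positivity this is due to \cite{NWZ21}. The new point is the borderline case
$-K_M\cdot C=2$. We do not know whether a counterexample exists in dimension four, or
whether one can be K\"ahler-Einstein.

\subsection{Cross quadratic bisectional curvatures}
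Ni \cite{Ni21} introduced two other Bochner-type conditions as candidates for a curvature
characterization of K\"ahler $C$-spaces, and they were studied further in \cite{NZ19}. For
$A\in T^{1,0}M\otimes T^{1,0}M$ with symmetric part $A^s$, they are given in a unitary
frame by
\begin{align*}
\CQB(A)&=\sum R_{i\bar k}A^{ij}\overline{A^{kj}}-\la\cR A^s,A^s\ra,\\
\dCQB(A)&=\sum R_{i\bar k}A^{ij}\overline{A^{kj}}+\la\cR A^s,A^s\ra .
\end{align*}
The condition $\dCQB>0$ forces $H^1(M,T^{1,0}M)=0$ \cite{Ni21}, so it excludes the Fermat
hypersurfaces above. It does not force homogeneity either.

\begin{thm}\label{main6}
The examples in Theorems \ref{main2}, \ref{main3} and \ref{main4} have $\CQB>0$. For every
$n\geq8$, the blow-up of $\CP^n$ along a linear subspace of codimension four is not
homogeneous, and it has a K\"ahler metric with both $\CQB>0$ and $\dCQB>0$.
\end{thm}

\section{The symmetrized curvature operator of a projective manifold}\label{sec2}

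We work at a point, with a unitary frame $\{e_i\}$ of $T^{1,0}M$ and dual coframe
$\{\theta^i\}$. The monomials $\theta^I\wedge\bar\theta^J$ are orthonormal, and $I_i$,
$I_{\bar i}$ denote contraction with $e_i$, $\bar e_i$. They are the adjoints of
$\theta^i\wedge$ and $\bar\theta^i\wedge$. A form is primitive if $\Lambda\phi=0$, and
$|\Lambda\phi|=|\sum_iI_iI_{\bar i}\phi|$.

The symmetrized curvature operator is defined on symmetric tensors $S$ by
$$\la\cR S,S\ra=\sum R_{i\bar kj\bar l}\,S^{ij}\overline{S^{kl}} .$$
For a $(p,q)$-form $\phi$ and a symmetric tensor $v=\sum v_{ij}\theta^i\otimes\theta^j$, put
$$\phi_{ij}=I_{\bar i}(\theta^j\wedge\phi)=-\theta^j\wedge I_{\bar i}\phi,
\qquad \T_\phi(v)=2\sum v_{ij}\phi_{ij}.$$
The form $\T_\phi(v)$ does not depend on the frame. The curvature term in \eqref{WY} is
\begin{equation}\label{Bdef}
\B^{p,q}(\phi)=4\sum R_{i\bar kj\bar l}\,\la\phi_{ij},\phi_{kl}\ra ,
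\end{equation}
and we take this as the definition of $\B^{p,q}$.

If $\phi=\sqrt{-1}\sum a_i\theta^i\wedge\bar\theta^i$ with $a_i$ real, then
$\phi_{ij}=\sqrt{-1}\,a_i\theta^j\wedge\theta^i$. Only the terms with $(k,l)=(i,j)$ or
$(k,l)=(j,i)$ survive in \eqref{Bdef}, and so
\begin{equation}\label{B11}
\frac14\B^{1,1}(\phi)=\sum_{i\neq j}R_{i\bar ij\bar j}\,(a_i^2-a_ia_j)=\QB(A).
\end{equation}
Moreover $\phi$ is primitive exactly when $\tr A=0$, and $\QB(A)$ is unchanged when a
multiple of the identity is added to $A$.

We use the Gauss equation in the following form.

\begin{lemma}\label{gauss}
Let $M^n\subset\CP^N$ be a complex submanifold. Suppose that, in holomorphic coordinates
$z$ centered at a point, a holomorphic lift $\Psi$ of $M$ to $\C^{N+1}$ satisfies
\begin{equation}\label{lift}
|\Psi(z)|^2=1+|z|^2+\sum_\mu|q_\mu(z)|^2+O(|z|^5),\qquad
q_\mu=\frac12\sum h^\mu_{ij}z_iz_j,\quad h^\mu_{ij}=h^\mu_{ji}.
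\end{equation}
Then the coordinate frame is unitary at that point, and
\begin{equation}\label{gausseq}
R_{i\bar kj\bar l}=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}
-\sum_\mu h^\mu_{ij}\overline{h^\mu_{kl}} .
\end{equation}
In particular,
\begin{equation}\label{RandRic}
\la\cR S,S\ra=2|S|^2-\sum_\mu\Big|\sum_{i,j} h^\mu_{ij}S^{ij}\Big|^2,\qquad
R_{i\bar k}=(n+1)\delta_{ik}-\sum_{\mu,j}h^\mu_{ij}\overline{h^\mu_{kj}} .
\end{equation}
\end{lemma}

\begin{proof}
The K\"ahler potential is
$$\log|\Psi|^2=|z|^2-\tfrac12|z|^4+\sum_\mu|q_\mu|^2+O(|z|^5).$$
It has no cubic terms, so $R_{i\bar kj\bar l}$ is minus its fourth derivative
$\partial_i\partial_{\bar k}\partial_j\partial_{\bar l}$ at the origin. This is
\eqref{gausseq}, and \eqref{RandRic} follows by contraction.
\end{proof}

After a unitary transformation, $M$ is locally a graph $[1:z:f_1(z):\cdots:f_{N-n}(z)]$
with $f_\mu=q_\mu+O(|z|^3)$. Then \eqref{lift} holds, and the $h^\mu$ are the components of
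the second fundamental form. Note that the curvature depends only on the sum
$\sum|q_\mu|^2$.

\begin{lemma}\label{cross}
If a submanifold of $\CP^N$ has $\Ric>2g$, then $\CQB>0$. If in addition $\cR\geq-2$, then
also $\dCQB>0$.
\end{lemma}

\begin{proof}
For $A\neq0$ the Ricci term in $\CQB(A)$ and $\dCQB(A)$ exceeds $2|A|^2\geq2|A^s|^2$. By
\eqref{RandRic}, $\cR\leq2$. Both claims follow.
\end{proof}

\section{Proof of Theorem \ref{main1}}

The following estimate replaces the Hilbert-Schmidt estimate of \cite[Theorem 1.3]{WY25}.

\begin{lemma}\label{opnorm}
For every $(p,q)$-form $\phi$ and every symmetric tensor $v$,
$$|\T_\phi(v)|^2\leq4q(p+1)\,\|v\|_{\mathrm{op}}^2\,|\phi|^2 .$$
\end{lemma}

\begin{proof}
By the Takagi decomposition there is a unitary frame in which
$v=\sum\lambda_i\theta^i\otimes\theta^i$ with $\lambda_i\geq0$. Then
$\max\lambda_i=\|v\|_{\mathrm{op}}$ and
$$\T_\phi(v)=-2\sum_i\lambda_i\,\theta^i\wedge I_{\bar i}\phi .$$
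Let $(m_{\alpha\beta})$ be the matrix of $\phi\mapsto\T_\phi(v)$ in the monomial bases. This
map moves one index from the antiholomorphic part of a monomial to its holomorphic part.
Hence each column has at most $q$ nonzero entries, each row has at most $p+1$, and
$|m_{\alpha\beta}|\leq2\|v\|_{\mathrm{op}}$. By the Cauchy-Schwarz inequality,
$$\sum_\alpha\Big|\sum_\beta m_{\alpha\beta}\phi_\beta\Big|^2
\leq(p+1)\sum_{\alpha,\beta}|m_{\alpha\beta}|^2|\phi_\beta|^2
\leq4q(p+1)\|v\|_{\mathrm{op}}^2|\phi|^2. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Substituting \eqref{gausseq} into \eqref{Bdef} gives
$$\frac14\B^{p,q}(\phi)=\sum_{i,j}|\phi_{ij}|^2+\sum_{i,j}\la\phi_{ij},\phi_{ji}\ra
-\frac14\sum_\mu|\T_\phi(h^\mu)|^2 .$$
For a $(p,s)$-form $\eta$ one has $\sum_j|\theta^j\wedge\eta|^2=(n-p)|\eta|^2$, and also
$\sum_i|I_{\bar i}\phi|^2=q|\phi|^2$. So the first sum is $q(n-p)|\phi|^2$. For the second,
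we use $I_i(\theta^j\wedge\eta)=\delta_{ij}\eta-\theta^j\wedge I_i\eta$:
\begin{align*}
\sum_{i,j}\la\phi_{ij},\phi_{ji}\ra
&=\sum_{i,j}\la I_i(\theta^j\wedge I_{\bar i}\phi),I_{\bar j}\phi\ra\\
&=\sum_i|I_{\bar i}\phi|^2-\sum_{i,j}\la I_iI_{\bar i}\phi,I_jI_{\bar j}\phi\ra
=q|\phi|^2-|\Lambda\phi|^2 .
\end{align*}
This proves \eqref{identity}. Inequality \eqref{estimate} now follows from Lemma
\ref{opnorm}. Taking $p=q=1$ and using \eqref{B11}, we get
$$\QB(A)\geq\left(n-2\|h\|_{\mathrm{op}}^2\right)|A|^2\qquad\text{whenever }\tr A=0 ,$$
which gives the last assertion.
\end{proof}

\begin{remark}
Inequality \eqref{estimate} is sharp. On the standard quadric of dimension $n=2p$ one has
$\|h\|_{\mathrm{op}}=1$, so the right side vanishes in bidegree $(p,p)$. The left side
vanishes on the nonzero parallel primitive $(p,p)$-form of the quadric.
\end{remark}

\section{Proofs of Theorem \ref{main2} and Theorem \ref{main3}}

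\begin{lemma}\label{hess}
Let $M=\{F=0\}\subset\CP^{n+1}$ be a smooth hypersurface, and let $z$ be a unit vector with
$F(z)=0$. Then at $[z]$,
$$\|h\|_{\mathrm{op}}\leq\frac{\|\nabla^2F(z)\|_{\mathrm{op}}}{|\nabla F(z)|},$$
where $\nabla F$ and $\nabla^2F$ are the holomorphic gradient and Hessian.
\end{lemma}

\begin{proof}
The unit vector $\nu=\overline{\nabla F(z)}/|\nabla F(z)|$ is orthogonal to $z$ by Euler's
identity. For $x$ orthogonal to $z$ and $\nu$,
$$F(z+x+t\nu)=|\nabla F(z)|\,t+\tfrac12\nabla^2F(z)(x,x)+O(|x|^3+|t||x|+|t|^2).$$
So $M$ is locally the graph $t=-\frac12\nabla^2F(z)(x,x)/|\nabla F(z)|+O(|x|^3)$. Hence $h$
is the restriction of $-\nabla^2F(z)/|\nabla F(z)|$ to the tangent space.
\end{proof}

\begin{lemma}\label{elementary}
Let $y_1,\dots,y_N\geq0$ with $\sum y_j=1$ and $N\geq2$, and let $y=\max y_j$. For $d\geq3$,
$$\frac{y^{d-2}}{\sum y_j^{d-1}}\leq N^{\frac{d-2}{d-1}} .$$
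For $d=3$, the left side is at most $\frac12(\sqrt N+1)$.
\end{lemma}

\begin{proof}
Put $G=\sum y_j^{d-1}$. Then $y\leq G^{1/(d-1)}$, and $G\geq N^{2-d}$ by convexity. Thus
$y^{d-2}/G\leq G^{-1/(d-1)}\leq N^{(d-2)/(d-1)}$. If $d=3$, then
$$G\geq y^2+\frac{(1-y)^2}{N-1}=\frac{Ny^2+1-2y}{N-1}
\geq\frac{2(\sqrt N-1)\,y}{N-1}=\frac{2y}{\sqrt N+1}. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $F=\sum z_j^d$, $N=n+2$ and $y_j=|z_j|^2$. Then
$$|\nabla F|^2=d^2\sum y_j^{d-1},\qquad
\|\nabla^2F\|_{\mathrm{op}}^2=d^2(d-1)^2\max_j y_j^{d-2}.$$
By Lemmas \ref{hess} and \ref{elementary}, at every point of $F^n_d$,
\begin{equation}\label{fermat}
\|h\|_{\mathrm{op}}^2\leq(d-1)^2(n+2)^{\frac{d-2}{d-1}},
\end{equation}
and at every point of $F^n_3$,
\begin{equation}\label{cubic}
\|h\|_{\mathrm{op}}^2\leq2\left(\sqrt{n+2}+1\right).
\end{equation}
The inequality $4(\sqrt{n+2}+1)<n$ holds for $n=25$, because $16\cdot27=432<441=21^2$. It
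persists for larger $n$, since $n-4\sqrt{n+2}$ is increasing there. So \eqref{cubic} and
Theorem \ref{main1} give $\QB>0$ on $F^n_3$ for $n\geq25$.

If \eqref{range} holds, then \eqref{fermat} gives $(p+1)\|h\|_{\mathrm{op}}^2<n-p+1$ for all
$p\leq p_0$. The claims on $\B^{p,q}$ and $\QB$ follow from Theorem \ref{main1}.

These manifolds are simply connected with $b_2=1$ by the Lefschetz theorem. They are not
homogeneous, since their automorphism groups are finite. Hence they are counterexamples to
Conjecture \ref{conj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $V=\{f=0\}\subset\CP^k$ be smooth of degree $d$. By homogeneity there are constants
$c,C>0$ with
$$|\nabla f(z)|^2\geq c|z|^{2d-2},\qquad\|\nabla^2f(z)\|_{\mathrm{op}}^2\leq C|z|^{2d-4}.$$
We may assume $c\leq d^2$ and $C\geq d^2(d-1)^2$. Consider
$$M=\{F=0\}\subset\CP^{k+m},\qquad F(z,w)=f(z)+w_1^d+\cdots+w_m^d .$$
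For a unit vector $(z,w)$, put $y_0=|z|^2$ and $y_j=|w_j|^2$. The Hessian of $F$ is block
diagonal, so
$$|\nabla F|^2\geq c\sum_{j=0}^my_j^{d-1},\qquad
\|\nabla^2F\|_{\mathrm{op}}^2\leq C\max_jy_j^{d-2}.$$
Thus $M$ is smooth, and Lemmas \ref{hess} and \ref{elementary} give
$$\|h\|_{\mathrm{op}}^2\leq\frac Cc\,(m+1)^{\frac{d-2}{d-1}} .$$
For large $m$ this is less than $\frac12\dim M=\frac12(k+m-1)$, and then $\QB>0$ by Theorem
\ref{main1}. Finally, $V=M\cap\{w=0\}$ is a union of components of the fixed set of the
isometry $[z:w]\mapsto[z:e^{2\pi\sqrt{-1}/d}w]$. Hence it is totally geodesic.
\end{proof}

\section{Proof of Theorem \ref{main4}}\label{sec5}

In higher codimension we evaluate the last term of \eqref{identity} exactly. Write
$Ae_j=\sum_iA_{ij}e_i$, and regard each $h^\mu$ as a symmetric matrix.

\begin{lemma}\label{QBformula}
On a submanifold $M^n\subset\CP^N$, in any unitary frame,
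$$\QB(A)=n|A|^2-(\tr A)^2-\sum_\mu\sum_{i<j}\big|(h^\mu A)_{ij}-(h^\mu A)_{ji}\big|^2 .$$
\end{lemma}

\begin{proof}
The inner sum is the squared norm of the $2$-form $(x,y)\mapsto h^\mu(x,Ay)-h^\mu(Ax,y)$, so
it does not depend on the frame. In an eigenframe of $A$ it equals
$\sum_{i<j}|h^\mu_{ij}|^2(a_i-a_j)^2$. By \eqref{gausseq},
$R_{i\bar ij\bar j}=1-\sum_\mu|h^\mu_{ij}|^2$ for $i\neq j$. The formula now follows from
\eqref{QB} and $\sum_{i<j}(a_i-a_j)^2=n|A|^2-(\tr A)^2$.
\end{proof}

\begin{lemma}\label{quadrics}
The variety $X$ is smooth of dimension five. At each point of $X$, \eqref{lift} holds with
$$q_1=z_1z_2-\alpha\beta z_4^2,\qquad q_2=z_1z_5-\beta z_3z_4,\qquad
q_3=\sqrt2\,\alpha\,(\alpha z_4z_5-z_2z_3),$$
where $\alpha,\beta\geq0$, $\alpha^2+\beta^2=1$ and $\frac12\leq\alpha^2\leq1$. Moreover,
$\alpha=1$ exactly at the points of $Z$.
\end{lemma}

\begin{proof}
The compact group $Sp(2)\times U(1)$, acting on $\C^4\oplus\C e_5$, preserves $X$, $Z$ and
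the metric. A plane $W\in X$ contains a unit vector of $\C^4$, which we move to $e_1$. A
unit vector of $W$ orthogonal to $e_1$ has no $e_2$-component, because $\sigma|_W=0$. Using
the subgroup $Sp(1)\times U(1)$ that fixes $e_1$ and $e_2$, we may assume that
$$W=\mathrm{span}(e_1,\ ce_3+se_5),\qquad c,s\geq0,\quad c^2+s^2=1 .$$
Then $W\in Z$ exactly when $c=0$. Put $f=-se_3+ce_5$. The planes near $W$ have the lift
$$\Psi=(e_1+x_1e_2+x_2e_4+x_3f)\wedge(ce_3+se_5+y_1e_2+y_2e_4+y_3f).$$
With $m_{ij}=x_iy_j-x_jy_i$, we have
$$|\Psi|^2=1+|x|^2+|y|^2+|m_{12}|^2+|m_{13}|^2+|m_{23}|^2 ,$$
and $X$ is defined by
$$y_1-cx_2+s\,m_{23}=0 .$$
In particular $X$ is smooth of dimension five at $W$.

Let $\alpha=(1+c^2)^{-1/2}$ and $\beta=c\alpha$, and make the unitary substitution
$u=\alpha x_2+\beta y_1$, $\nu=\alpha y_1-\beta x_2$. On $X$ we have $\nu=-\alpha s\,m_{23}$,
and
$$(z_1,\dots,z_5)=(x_1,\,y_2,\,x_3,\,u,\,y_3)$$
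are local coordinates. Since $x_2=\alpha z_4+O(|z|^2)$ and $y_1=\beta z_4+O(|z|^2)$, the
quadratic parts of $m_{12}$, $m_{13}$ and $m_{23}$ are $q_1$, $q_2$ and
$\alpha z_4z_5-z_2z_3$. Finally,
$$|\nu|^2+|m_{23}|^2=(1+\alpha^2s^2)|m_{23}|^2=2\alpha^2|m_{23}|^2 ,$$
which accounts for the factor in $q_3$.
\end{proof}

From now on we put $a=\alpha^2\in[\frac12,1]$, so that $\beta^2=1-a$.

\begin{prop}\label{five}
The induced metric on $X$ has $\Ric\geq3g$ and $\QB\geq0$. On $X\setminus Z$ it has $\QB>0$.
\end{prop}

\begin{proof}
By Lemma \ref{quadrics}, the nonzero entries of the $h^\mu$ are, up to symmetry,
$$h^1_{12}=1,\quad h^1_{44}=-2\alpha\beta,\quad h^2_{15}=1,\quad h^2_{34}=-\beta,\quad
h^3_{45}=\sqrt2\alpha^2,\quad h^3_{23}=-\sqrt2\alpha .$$
So the matrix $\sum_\mu h^\mu\overline{h^\mu}$ is diagonal, with entries
$$2,\qquad1+2a,\qquad1+a,\qquad1+3a-2a^2,\qquad1+2a^2 .$$
All of them are at most $3$, and \eqref{RandRic} gives $\Ric\geq3g$.

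The quantities $(h^\mu A)_{ij}-(h^\mu A)_{ji}$ are listed below. Those for $\mu=3$ are
divided by $\sqrt2\alpha$.
$$
\begin{array}{c|ccc}
ij&\mu=1&\mu=2&\mu=3\\ \hline
12&A_{22}-A_{11}&A_{52}&A_{31}\\
13&A_{23}&A_{53}+\beta A_{41}&A_{21}\\
14&A_{24}+2\alpha\beta A_{41}&A_{54}+\beta A_{31}&-\alpha A_{51}\\
15&A_{25}&A_{55}-A_{11}&-\alpha A_{41}\\
23&A_{13}&\beta A_{42}&A_{22}-A_{33}\\
24&A_{14}+2\alpha\beta A_{42}&\beta A_{32}&-A_{34}-\alpha A_{52}\\
25&A_{15}&-A_{12}&-A_{35}-\alpha A_{42}\\
34&2\alpha\beta A_{43}&\beta(A_{33}-A_{44})&-A_{24}-\alpha A_{53}\\
35&0&-\beta A_{45}-A_{13}&-A_{25}-\alpha A_{43}\\
45&-2\alpha\beta A_{45}&-\beta A_{35}-A_{14}&\alpha(A_{55}-A_{44})
\end{array}
$$
No entry of the table mixes diagonal and off-diagonal entries of $A$. Put $t_i=A_{ii}$ and
$r_{ij}=|A_{ij}|$. Lemma \ref{QBformula} gives
\begin{equation}\label{split}
\QB(A)=D_a(t)+\Big(10\sum_{i<j}r_{ij}^2-P\Big),
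\end{equation}
where $P$ is the contribution of the off-diagonal entries of $A$ and
\begin{align*}
D_a(t)=\sum_{i<j}(t_i-t_j)^2&-(t_1-t_2)^2-2a(t_2-t_3)^2-(1-a)(t_3-t_4)^2\\
&-2a^2(t_4-t_5)^2-(t_5-t_1)^2 .
\end{align*}

\smallskip\noindent\emph{The off-diagonal part.}
Expanding the squares in the table, we find $P\leq P_1+P_2+P_3+P_4$, where
\begin{align*}
P_1&=(1+2a)r_{12}^2+(1+2a^2)r_{15}^2+(2-a)r_{23}^2,\\
P_2&=(3+a)r_{13}^2+(2+3a-4a^2)r_{45}^2+4\beta\,r_{13}r_{45},\\
P_3&=(2+2a+2a^2)r_{25}^2+(6a-2a^2)r_{34}^2+8\alpha^3r_{25}r_{34},\\
P_4&=(3+3a-2a^2)r_{14}^2+(2+5a-2a^2)r_{24}^2+(2+a+2a^2)r_{35}^2\\
&\qquad+8\alpha\beta\,r_{14}r_{24}+4\beta\,r_{14}r_{35}+8\alpha^3r_{24}r_{35}.
\end{align*}
For $\frac12\leq a\leq1$ we have
$$P_1\leq3(r_{12}^2+r_{15}^2+r_{23}^2),\qquad P_2\leq6(r_{13}^2+r_{45}^2),$$
and
$$P_3\leq6r_{25}^2+4r_{34}^2+8r_{25}r_{34}\leq9r_{25}^2+\tfrac{28}3r_{34}^2 .$$
In $P_4$ the coefficients of the three squares are at most $5$. Applying $2xy\leq x^2+y^2$
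to the cross terms increases the coefficients of $r_{14}^2$, $r_{24}^2$ and $r_{35}^2$ by
\begin{align*}
4\alpha\beta+2\beta&\leq2+\sqrt2,\\
4\alpha\beta+4\alpha^3&=4\alpha(1+\beta-\beta^2),\\
2\beta+4\alpha^3&\leq4+2\beta-4\beta^2\leq\tfrac{17}4,
\end{align*}
respectively. The middle quantity is at most $5\alpha$, and it equals $4$ when $\alpha=1$.
So all three are less than $5$. Therefore the bracket in \eqref{split} is positive unless
$A$ is diagonal, in which case it is zero.

\smallskip\noindent\emph{The diagonal part.}
For fixed $t$, the function $a\mapsto D_a(t)$ is concave. Hence
$$D_a(t)\geq(2-2a)D_{1/2}(t)+(2a-1)D_1(t).$$
For $a=\frac12$ the five subtracted squares have coefficients at most $1$, so
$$D_{1/2}(t)\geq(t_1-t_3)^2+(t_3-t_5)^2+(t_5-t_2)^2+(t_2-t_4)^2+(t_4-t_1)^2 .$$
This is positive unless all $t_i$ are equal. For $a=1$, expansion gives
$$D_1(t)=(t_1-t_3)^2+(t_1-t_4)^2+(t_2+t_3-t_4-t_5)^2\geq0 .$$
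Thus $\QB\geq0$ everywhere, and $\QB>0$ wherever $a<1$.
\end{proof}

To finish the proof we need an obstruction to strict positivity. Recall that curvature
increases in quotients. If $E\to N$ is a quotient of Hermitian holomorphic bundles, and $N$
is identified with the orthogonal complement of the kernel, then
\begin{equation}\label{quotient}
R^N(\xi,\bar\xi,y,\bar y)\geq R^E(\xi,\bar\xi,y,\bar y)\qquad\text{for }y\in N .
\end{equation}

\begin{lemma}\label{normal}
Let $Y$ be a compact complex submanifold of dimension $0<k<n$ in a K\"ahler manifold
$(M^n,\omega)$ with $\QB>0$. Then its normal bundle $N$ satisfies
$\int_Yc_1(N)\wedge\omega^{k-1}>0$.
\end{lemma}

\begin{proof}
Choose a unitary frame with $e_1,\dots,e_k$ tangent to $Y$, and let $\pi$ be the orthogonal
projection onto $T^{1,0}Y$. By \eqref{quotient} and \eqref{QB},
$$\sum_{i\leq k<j}R^N(e_i,\bar e_i,e_j,\bar e_j)\geq\sum_{i\leq k<j}R_{i\bar ij\bar j}
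=\QB(\pi)>0 .$$
The left side is a positive multiple of the trace of the first Chern form of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
The curvature assertions for the induced metric are Proposition \ref{five}. By the Lefschetz
theorem, $X$ is simply connected with $b_2=1$.

Let $H$ be the hyperplane class of $Z\cong\CP^3$. A point of $Z$ is a plane
$W=\C e_5\oplus L$, with $L$ a line in $\C^4$. The normal bundle of $Z$ in $\Gr(2,5)$ is
$\mathrm{Hom}(\C e_5,\C^5/W)\cong\C^4/L$, whose total Chern class is $(1-H)^{-1}$. The
normal bundle of $X$ in $\Gr(2,5)$ is $\cO(1)$. So the normal bundle $N$ of $Z$ in $X$ has
$$c(N)=\frac1{(1-H)(1+H)}=1+H^2 .$$
Since $c_1(N)=0$, Lemma \ref{normal} shows that no K\"ahler metric on $X$ has $\QB>0$.

If $X$ were homogeneous, then $T^{1,0}X$, and hence its quotient $N$ over $Z$, would be
globally generated. A globally generated bundle on $\CP^3$ with $c_1=0$ is trivial. This
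contradicts $c_2(N)\neq0$.
\end{proof}

\section{Proof of Theorem \ref{main5}}

\begin{lemma}\label{curves}
Let $M^n$ be a K\"ahler manifold with $\QB\geq0$, and let $f:\CP^1\to M$ be a nonconstant
holomorphic map. Then $\deg f^*T^{1,0}M\geq2$. If equality holds, then
$f^*T^{1,0}M\cong\cO(2)\oplus\cO^{\oplus(n-1)}$.
\end{lemma}

\begin{proof}
Let $L\subset f^*T^{1,0}M$ be the line subbundle containing the image of $df$, and let $N$
be the quotient. Then $\deg L\geq2$. Let $\pi_L$ be the orthogonal projection onto $L$, let
$\xi$ be a local coordinate vector field on $\CP^1$, and put $f'=df(\xi)$. By
\eqref{quotient},
\begin{equation}\label{trN}
\tr R^N(\xi,\bar\xi)\geq|f'|^2\,\QB(\pi_L)\geq0 .
\end{equation}
So $\deg N\geq0$, which proves the inequality.

Suppose that equality holds. Then $\deg L=2$ and $\deg N=0$. Thus $f$ is an immersion, and
both inequalities in \eqref{trN} are equalities. The difference of the two sides of
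\eqref{quotient} is a nonnegative Hermitian form in $y$ with trace zero. Hence
$$R^N(\xi,\bar\xi,y,\bar y)=R(f',\overline{f'},y,\bar y)\qquad\text{for }y\perp L .$$
Now take any unitary frame with $e_1\in L$, and let $A_t$ have eigenvalues $1,t,0,\dots,0$
in this frame. The polynomial
$$\QB(A_t)=(1-t)^2R_{1\bar12\bar2}+\sum_{j\geq3}R_{1\bar1j\bar j}
+t^2\sum_{j\geq3}R_{2\bar2j\bar j}$$
is nonnegative and vanishes at $t=0$. So its derivative $-2R_{1\bar12\bar2}$ at $t=0$ is
zero. Since $e_2$ is an arbitrary unit vector orthogonal to $L$, the bundle $N$ is flat,
and hence trivial. The extension of $N$ by $L\cong\cO(2)$ splits because
$H^1(\CP^1,\cO(2))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main5}]
By \cite{CT12}, $M$ is a Fano manifold with $b_2=1$. By Lemma \ref{curves}, every rational
curve in $M$ has anticanonical degree at least $2$.

Suppose that some rational curve has degree $2$. We use the standard theory of families of
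rational curves \cite[Chapter II]{Kol96}. Let $\mathcal K$ be a component of the normalized
space of rational curves that contains this curve. Its members cannot degenerate to
reducible or multiple cycles, since every component of such a cycle is rational and has
degree at least $2$. So $\mathcal K$ is compact.

By Lemma \ref{curves}, the normalization $f$ of every member satisfies
$f^*T^{1,0}M\cong\cO(2)\oplus\cO^{\oplus(n-1)}$. Hence $\mathcal K$ is smooth of dimension
$n-1$. The universal family $\mathcal U\to\mathcal K$ is a $\CP^1$-bundle, and the
evaluation map $\mathcal U\to M$ is a submersion because $f^*T^{1,0}M$ is globally
generated. Both spaces are compact of dimension $n$, so this map is a covering. It is an
isomorphism since $M$ is simply connected. But then $M$ is a $\CP^1$-bundle over a
projective manifold of positive dimension, which contradicts $b_2=1$. Therefore every
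rational curve has degree at least $3$.

A Fano manifold of dimension $n$ in which every rational curve has anticanonical degree at
least $n$ is a projective space or a quadric \cite{Miy04,DH17}. This proves Conjecture
\ref{conj} for $n=2,3$. The case $n=1$ is trivial.
\end{proof}

\section{Proof of Theorem \ref{main6}}

\begin{proof}[Proof of Theorem \ref{main6}]
The hypersurfaces in Theorems \ref{main2} and \ref{main3} satisfy
$\|h\|_{\mathrm{op}}^2<n/2$ and $n\geq2$. By \eqref{RandRic} they have
$\Ric>(\frac n2+1)g\geq2g$. The manifold $X$ has $\Ric\geq3g$ by Proposition \ref{five}. So
all of them have $\CQB>0$ by Lemma \ref{cross}.

Now let $r=n-3\geq5$, and write the blow-up as
$$M=\left\{([y],[ty:w]):\ y\in\C^4\setminus0,\ (t,w)\in(\C\oplus\C^r)\setminus0\right\}
\subset\CP^3\times\CP^n .$$
The normal bundle of the exceptional divisor has degree $-1$ on the lines contracted by
$M\to\CP^n$. So $T^{1,0}M$ is not globally generated, and $M$ is not homogeneous. We give
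$M$ the metric induced by the Segre embedding.

By the action of $U(4)\times U(r)$, it suffices to work at a point with $y=(1,0,0,0)$,
$t=s$ and $w=(c,0,\dots,0)$, where $c,s\geq0$ and $c^2+s^2=1$. Introduce coordinates
$(\xi,u,v)\in\C^3\times\C\times\C^{r-1}$ by
$$y=(1,\xi),\qquad t=s+cu,\qquad w=(c-su,v).$$
The lift $\Psi=y\otimes(ty,w)$ satisfies
$$|\Psi|^2=(1+|\xi|^2)\left(1+|u|^2+|v|^2+|t|^2|\xi|^2\right).$$
Put $\kappa=(1+s^2)^{-1}\in[\frac12,1]$. Completing the square gives
$$1+|u|^2+|t|^2=\kappa^{-1}|1+\kappa scu|^2+2\kappa|u|^2 .$$
In the coordinates $(x,u,v)$, where $x=\kappa^{-1/2}(1+\kappa scu)\,\xi$, we obtain
$$|\Psi|^2=1+|x|^2+|u|^2+|v|^2+2\kappa^2|u|^2|x|^2+\kappa|v|^2|x|^2+\kappa(1-\kappa)|x|^4$$
up to terms of order five. This has the form \eqref{lift}.

Split $T^{1,0}M=E_x\oplus E_u\oplus E_v$ accordingly. By \eqref{RandRic}, the operator
$2\,\mathrm{Id}-\cR$ has the eigenvalues
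$$4\kappa^2\ \text{ on }E_u\odot E_x,\qquad2\kappa\ \text{ on }E_v\odot E_x,\qquad
4\kappa(1-\kappa)\ \text{ on }\mathrm{Sym}^2E_x ,$$
and it vanishes on the orthogonal complement. Hence $\cR\geq-2$. The Ricci tensor is diagonal
with respect to the splitting. Its eigenvalues on $E_u$ and $E_v$ are
$$n+1-6\kappa^2\geq3\qquad\text{and}\qquad n+1-3\kappa\geq6 .$$
Its eigenvalue on $E_x$ is
\begin{align*}
n+1-2\kappa^2-(r-1)\kappa-8\kappa(1-\kappa)
&=(r-1)(1-\kappa)+5-8\kappa+6\kappa^2\\
&\geq3+6(1-\kappa)^2 .
\end{align*}
Thus $\Ric\geq3g$, and Lemma \ref{cross} gives $\CQB>0$ and $\dCQB>0$.
\end{proof}

\begin{thebibliography}{ELNPSW26}

\bibitem[BG65]{BG65}
Richard L. Bishop and Samuel I. Goldberg.
On the second cohomology group of a Kaehler manifold of positive curvature.
\emph{Proc. Amer. Math. Soc.}, 16:119--122, 1965.

\bibitem[BNPSW25]{BNPSW25}
Kyle Broder, Jan Nienhaus, Peter Petersen, James Stanfield and Matthias Wink.
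Vanishing theorems for Hodge numbers and the Calabi curvature operator.
arXiv:2503.06870.

\bibitem[CV60]{CV60}
Eugenio Calabi and Edoardo Vesentini.
On compact, locally symmetric K\"ahler manifolds.
\emph{Ann. of Math.}, 71:472--507, 1960.

\bibitem[CT12]{CT12}
Albert Chau and Luen-Fai Tam.
On quadratic orthogonal bisectional curvature.
\emph{J. Differential Geom.}, 92:187--200, 2012.

\bibitem[CT13]{CT13}
Albert Chau and Luen-Fai Tam.
K\"ahler $C$-spaces and quadratic bisectional curvature.
\emph{J. Differential Geom.}, 94:409--468, 2013.

\bibitem[DFL26]{DFL26}
Zhi-Lin Dai, Hai-Ping Fu and Yao Lu.
K\"ahler Einstein manifolds and the Calabi curvature operator.
arXiv:2609.05106.

\bibitem[DH17]{DH17}
Thomas Dedieu and Andreas H\"oring.
Numerical characterisation of quadrics.
\emph{Algebr. Geom.}, 4:120--135, 2017.

\bibitem[ELNPSW26]{ELNPSW26}
Hasan M. El-Hasan, Xiaolong Li, Jan Nienhaus, Peter Petersen, James Stanfield and Matthias Wink.
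A characterization of complex projective space via the Calabi curvature operator.
arXiv:2608.23778.

\bibitem[GZ10]{GZ10}
Huiling Gu and Zhuhong Zhang.
An extension of Mok's theorem on the generalized Frankel conjecture.
\emph{Sci. China Math.}, 53:1253--1264, 2010.

\bibitem[Her75]{Her75}
Horacio Hern\'andez-Andrade.
A class of compact manifolds with positive Ricci curvature.
\emph{Proc. Sympos. Pure Math.}, 27, Part 1:73--87, 1975.

\bibitem[Kol96]{Kol96}
J\'anos Koll\'ar.
\emph{Rational curves on algebraic varieties}. Springer, Berlin, 1996.

\bibitem[LWZ13]{LWZ13}
Qun Li, Damin Wu and Fangyang Zheng.
An example of compact K\"ahler manifold with non-negative quadratic bisectional curvature.
\emph{Proc. Amer. Math. Soc.}, 141:2117--2126, 2013.

\bibitem[LN26]{LN26}
Gang Liu and Lei Ni.
Ricci pinching on complete K\"ahler manifolds.
arXiv:2610.16563.

\bibitem[MM64]{MM64}
Hideyuki Matsumura and Paul Monsky.
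On the automorphisms of hypersurfaces.
\emph{J. Math. Kyoto Univ.}, 3:347--361, 1964.

\bibitem[Mih07]{Mih07}
Ion Alexandru Mihai.
Odd symplectic flag manifolds.
\emph{Transform. Groups}, 12:573--599, 2007.

\bibitem[Miy04]{Miy04}
Yoichi Miyaoka.
Numerical characterisations of hyperquadrics.
\emph{Adv. Stud. Pure Math.}, 42:209--235, 2004.

\bibitem[Mok88]{Mok88}
Ngaiming Mok.
The uniformization theorem for compact K\"ahler manifolds of nonnegative holomorphic
bisectional curvature.
\emph{J. Differential Geom.}, 27:179--214, 1988.

\bibitem[Mor79]{Mor79}
Shigefumi Mori.
Projective manifolds with ample tangent bundles.
\emph{Ann. of Math.}, 110:593--606, 1979.

\bibitem[Ni21]{Ni21}
Lei Ni.
The fundamental group, rational connectedness and the positivity of K\"ahler manifolds.
\emph{J. Reine Angew. Math.}, 774:267--299, 2021.

\bibitem[NWZ21]{NWZ21}
Lei Ni, Qingsong Wang and Fangyang Zheng.
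Manifolds with positive orthogonal Ricci curvature.
\emph{Amer. J. Math.}, 143:833--857, 2021.

\bibitem[NZ19]{NZ19}
Lei Ni and Fangyang Zheng.
K\"ahler manifolds and cross quadratic bisectional curvature.
arXiv preprint, 2019.

\bibitem[PW21]{PW21}
Peter Petersen and Matthias Wink.
Vanishing and estimation results for Hodge numbers.
\emph{J. Reine Angew. Math.}, 780:197--219, 2021.

\bibitem[Sav14]{Sav14}
Alessandro Savo.
The Bochner formula for isometric immersions.
\emph{Pacific J. Math.}, 272:395--422, 2014.

\bibitem[SY80]{SY80}
Yum-Tong Siu and Shing-Tung Yau.
Compact K\"ahler manifolds of positive bisectional curvature.
\emph{Invent. Math.}, 59:189--204, 1980.

\bibitem[WY25]{WY25}
Mingwei Wang and Xiaokui Yang.
Weitzenb\"ock-Bochner-Kodaira formulas with quadratic curvature terms.
arXiv preprint, September 2025.

\bibitem[WYZ09]{WYZ09}
Damin Wu, Shing-Tung Yau and Fangyang Zheng.
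A degenerate Monge-Amp\`ere equation and the boundary classes of K\"ahler cones.
\emph{Math. Res. Lett.}, 16:365--374, 2009.

\end{thebibliography}

\end{document}
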